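\documentclass[10pt, a4paper, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\sch}{\mathcal{C}}
\newcommand{\Lper}{L_\varepsilon}
\newcommand{\elle}{\ell_\varepsilon}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Imi}{(-\pi,0)}
\newcommand{\Ipl}{(0,\pi)}
\newcommand{\Ito}{(-\pi,\pi)}

\title{On the Schatten class of the resolvent for a forward-backward heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boulton, Marletta and Rule showed that the resolvent of a periodic singular Sturm-Liouville operator arising in the theory of thin films lies in the Schatten class $\sch_p$ for all $p>2/3$. We give a short proof of this theorem, based on one partition of the interval and one pointwise bound on the Green's function. The proof yields the larger range $p>1/2$, which is optimal. We also recover, in stronger form, their results on the regularity of the evolution problem and on the failure of the basis property.
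\end{abstract}

\tableofcontents

\section{Introduction} \label{sec1}

Let $\varepsilon>0$ and take, for the moment, $f(x)=\sin(x)$. In the model of \cite{BOS}, small disturbances of a viscous film inside a rotating cylinder obey
\begin{equation} \label{heat}
\left\{
\begin{aligned}
&\partial_t u+\elle[u]=0 \qquad && x\in\Ito,\ t>0\\
&u(0,x)=g(x) && x\in\Ito\\
&u(t,-\pi)=u(t,\pi) && t>0,
\end{aligned}\right.
\end{equation}
where
\[
\elle[u]=\varepsilon(fu')'+u'.
\]
Time runs in the parabolic direction on one half of the interval and against it on the other. Nevertheless, by the work of Chugunova and Pelinovsky \cite{CP}, Davies \cite{D} and Weir \cite{W}, the periodic realisation $\Lper$ of $\elle$ in $L^2\Ito$ has discrete and purely imaginary spectrum when $\varepsilon<2$. Boulton, Levitin and Marletta \cite{BLM,BLM2} extended this to other coefficients. We work with the class considered by Boulton, Marletta and Rule \cite{BMR}, in which $f:\mathbb{R}\longrightarrow\mathbb{R}$
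\begin{enumerate}
\item is odd, is positive on $\Ipl$ and satisfies $f(x+\pi)=-f(x)$,
\item is absolutely continuous, with at most finitely many points of non-differentiability in a period, none of them in $\pi\mathbb{Z}$, and
\item has an expansion $f(x)=cx+O(|x|^{1+\delta})$ at the origin, with $c,\delta>0$.
\end{enumerate}

The singular values of the resolvent have been estimated several times. For $f(x)=\sin(x)$, Davies \cite{D} obtained the Hilbert-Schmidt property. Chugunova, Karabash and Pyatkov \cite[Proposition~4.3]{CKP} improved it to membership of $\sch_p$ for $p>\max\{2/3,\,2\varepsilon/(\varepsilon+2)\}$. For general $f$, the range $p>1$ was found in \cite{BLM2}, which ends by asking whether $p>1/2$ is enough. The range $p>2/3$ is \cite[Theorem~8]{BMR}. Its proof factorises pieces of the Green's operator into a Hilbert-Schmidt operator and a weighted integration, and treats the latter by an infinite dyadic decomposition. A similar factorisation is applied to a related operator in \cite[Section~7]{BM}.

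In Theorem~\ref{main} we prove directly that the $n$th singular value of the resolvent is $O(n^{-2})$. This contains \cite[Theorem~8]{BMR} and answers the question in \cite{BLM2}. We cut the interval at quadratically spaced points. The part of the Green's function outside the diagonal squares then has finite rank, and the part inside them is small enough to be estimated by its supremum. Theorem~\ref{sharp} shows that the rate $n^{-2}$ is exact.

Removing an operator of finite rank on a well chosen partition is a classical device. It goes back at least to Birman and Solomyak \cite{BS}, and was developed for Volterra operators by Edmunds, Evans and Harris \cite{EEH} and by Edmunds and Stepanov \cite{ES}. A recent application to Green's functions is in \cite[Section~5]{X}. Our contribution is to observe that the bound \eqref{kernel} below and an explicit partition settle the present problem. No result from these works is needed.

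The last two sections are complements, and the proof of Theorem~\ref{main} does not depend on them. In Theorem~\ref{regular} we strengthen the regularity result \cite[Theorem~10]{BMR} for \eqref{heat}. In Theorem~\ref{nobasis} we show that the eigenfunctions do not form a basis, even a conditional one. Unconditional bases were excluded in \cite{CKP} for $f(x)=\sin(x)$ and in \cite[Theorem~13]{BMR} for $f\in C^7$.

\section{The time independent equation} \label{sec2}

We begin by deriving the Green's function. The formula is that of \cite{CKP,BMR}, but we include the calculation.

Let $r(x)=\operatorname{dist}(x,\pi\mathbb{Z})$. The function $|f|$ is continuous and $\pi$-periodic, it vanishes only on $\pi\mathbb{Z}$, and $f(x)/x\to c$ at the origin. Hence there are constants $0<m\leq M$ such that
\begin{equation} \label{linear}
m\,r(x)\leq\varepsilon|f(x)|\leq M\,r(x).
\end{equation}
Set
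\[
\psi(x)=\exp\left(-\int_{\pi/2}^{|x|}\frac{dt}{\varepsilon f(t)}\right),\qquad 0<|x|<\pi.
\]
Then $\varepsilon f\psi'+\psi=0$, and $\psi$ decreases as $|x|$ increases. By \eqref{linear}, it tends to $\infty$ at $0$ and to $0$ at $\pm\pi$. For $F\in L^2\Ito$ define
\begin{equation} \label{green}
TF(x)=\int_0^x\left(1-\frac{\psi(x)}{\psi(y)}\right)F(y)\,dy=\int_{-\pi}^{\pi}G(x,y)F(y)\,dy.
\end{equation}
The kernel $G(x,y)$ vanishes unless $y$ lies between $0$ and $x$. In that case
\[
|G(x,y)|=1-e^{-s}\qquad\text{where}\qquad s=\left|\int_y^x\frac{dt}{\varepsilon f(t)}\right|.
\]
Since $1-e^{-s}\leq\min\{1,s\}$, every interval $J$ contained in $\Imi$ or in $\Ipl$ satisfies
\begin{equation} \label{kernel}
\sup_{J\times J}|G|\leq\min\left\{1,\ \int_J\frac{dt}{\varepsilon|f(t)|}\right\}.
\end{equation}
In particular $|G|\leq1$ everywhere, so $T$ is compact on $L^2\Ito$.

Let $\dom(\Lper)$ consist of those $u\in C[-\pi,\pi]$ with $u(-\pi)=u(\pi)$, such that $u$ and $\varepsilon fu'+u$ are locally absolutely continuous on $\Imi\cup\Ipl$ and
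\[
\Lper u:=(\varepsilon fu'+u)'\in L^2\Ito.
\]
The next lemma shows that this is the operator defined in \cite[Section~2]{BMR}. There it is assumed that $\varepsilon<2/c$, in order to keep $\psi$ out of $L^2\Ito$. As we ask for continuity, this restriction will not be needed until Section~\ref{sec5}.

\begin{lem} \label{inverse}
Let $F\in L^2\Ito$. Then $u\in\dom(\Lper)$ and $\Lper u=F$, if and only if $F\perp1$ and $u-TF$ is constant.
\end{lem}

\begin{proof}
On each half of the interval, differentiating \eqref{green} gives
\[
\varepsilon f(x)(TF)'(x)=\psi(x)\int_0^x\frac{F(y)}{\psi(y)}\,dy=\int_0^xF(y)\,dy-TF(x).
\]
Hence $\elle[TF]=F$. As $|G|\leq1$, dominated convergence shows that $TF$ extends continuously to $[-\pi,\pi]$, with $TF(0)=0$ and $TF(\pm\pi)=\int_0^{\pm\pi}F$. Thus $TF\in\dom(\Lper)$ exactly when $F\perp1$. This proves the ``if'' part.

Conversely, let $\Lper u=F$ and $w=u-TF$. Then $\varepsilon fw'+w$ is constant on each half of the interval, so $w=\alpha_\pm+\beta_\pm\psi$ there. Continuity of $w$ at $0$ forces $\beta_\pm=0$ and $\alpha_+=\alpha_-$. Therefore $w$ is constant, $TF\in\dom(\Lper)$ and $F\perp1$.
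\end{proof}

Let $P$ be the orthogonal projection onto $\{1\}^\perp$. By Lemma~\ref{inverse}, $\Lper=\tilde L\oplus0$ on $\{1\}^\perp\oplus\operatorname{span}\{1\}$, where $\tilde L$ has the compact inverse $PT|_{\{1\}^\perp}$. So $\Lper$ is closed and its spectrum is discrete.

\section{Singular values of the resolvent of $\Lper$} \label{sec3}

The singular values of a compact operator $A$ on a Hilbert space are given by
\begin{equation} \label{approx}
s_j(A)=\min\{\|A-K\|:\rank K<j\},
\end{equation}
see \cite[Section~II.2]{GK}. By definition, $A\in\sch_p$ if $\sum_js_j(A)^p<\infty$. Throughout this section $R=(\Lper-\lambda)^{-1}$, for any fixed $\lambda$ outside the spectrum.

\begin{thm} \label{main}
For every $n\geq1$,
\[
s_{8n+1}(T)\leq\max\left\{1,\frac9m\right\}\frac{\pi}{2n^2}.
\]
Consequently $s_j(T)$ and $s_j(R)$ are $O(j^{-2})$, and both $T$ and $R$ lie in $\sch_p$ for all $p>1/2$.
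\end{thm}

\begin{proof}
Let $h=\pi/(2n^2)$. Cut $\Ito$ at the points where $r(x)$ takes one of the values $0,h,4h,\ldots,n^2h$. This leaves $4n$ intervals. On each such interval $J$, the function $r$ runs between $k^2h$ and $(k+1)^2h$ for some $0\leq k<n$, and $|J|=(2k+1)h$.

Let $b$ be the endpoint of $J$ nearer to the origin. For $x\in J$, splitting the integral \eqref{green} at $b$ gives
\[
TF(x)=\underbrace{\int_0^bF(y)\,dy-\psi(x)\int_0^b\frac{F(y)}{\psi(y)}\,dy}_{KF(x)}
\;+\;\underbrace{\int_JG(x,y)F(y)\,dy}_{DF(x)}.
\]
On each of the $4n$ intervals, $KF$ is a linear combination of $1$ and $\psi$. Hence $\rank K\leq8n$.

The operator $D$ is the orthogonal sum of blocks $D_J$ acting on $L^2(J)$, and $\|D_J\|\leq|J|\sup_{J\times J}|G|$ by the Cauchy-Schwarz inequality. If $k=0$, the first bound in \eqref{kernel} gives $\|D_J\|\leq h$. If $k\geq1$, then $\varepsilon|f|\geq mk^2h$ on $J$, and the second bound gives
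\[
\|D_J\|\leq\frac{|J|^2}{mk^2h}=\frac{(2k+1)^2}{k^2}\,\frac hm\leq\frac{9h}{m}.
\]
Thus $\|T-K\|\leq\max\{1,9/m\}\,h$, and the stated inequality follows from \eqref{approx}. As the singular values are non-increasing, $s_j(T)=O(j^{-2})$.

Finally, $\Lper R=I+\lambda R$. By Lemma~\ref{inverse}, the range of $R-T(I+\lambda R)$ consists of constant functions. So \eqref{approx} yields $s_{j+1}(R)\leq\|I+\lambda R\|\,s_j(T)$.
\end{proof}

For $f(x)=\sin(x)$, it was noted in \cite{BLM2} that the growth of the eigenvalues rules out $p=1/2$. Test functions give the same conclusion for every $f$.

\begin{thm} \label{sharp}
There is $\gamma>0$ such that $s_n(T)\geq\gamma n^{-2}$ and $s_n(R)\geq\gamma n^{-2}$ for all $n\geq1$. Hence neither operator lies in $\sch_{1/2}$.
\end{thm}

\begin{proof}
Let $v$ be a linear combination of $\sin(3x),\ldots,\sin(3nx)$ on $(\pi/3,2\pi/3)$, extended by zero. Then $\|v'\|\leq3n\|v\|$, and $m\leq\varepsilon f\leq2M$ on the support of $v$. Put
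\[
F=v'+\frac{v}{\varepsilon f},\qquad u(x)=\int_0^x\frac{v(y)}{\varepsilon f(y)}\,dy.
\]
Since $F=(v+u)'$ and $F/\psi=(v/\psi)'$, formula \eqref{green} gives $TF=u$. Moreover $\|F\|\leq(3n+1/m)\|v\|$ and
\[
\frac{\|v\|^2}{2M}\leq\int u'\,\overline v=-\int u\,\overline{v'}\leq3n\|TF\|\,\|v\|.
\]
Thus $v\mapsto F$ is injective, and
\[
\|TF\|\geq\frac{\|F\|}{6Mn(3n+1/m)}
\]
on a space of dimension $n$. Every operator of rank less than $n$ annihilates a non-zero vector of this space, so the bound for $T$ follows from \eqref{approx}.

By Lemma~\ref{inverse}, $T$ and $R(I-\lambda T)$ agree on $\{1\}^\perp$. Their difference has rank at most one, and therefore $s_{n+1}(T)\leq\|I-\lambda T\|\,s_n(R)$.
\end{proof}

\section{Regularity for the evolution problem} \label{sec4}

On $\Ipl$ equation \eqref{heat} is backward parabolic, so $g$ plays the role of a final value and must be regular. This observation is due to \cite{CKP}. There and in \cite{BMR} it is exploited by gluing two solutions along $t=0$. We use instead the standard interior energy inequalities for parabolic equations (compare \cite[Chapter~III]{LSU}), which we derive.

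Fix $\tau>0$. Call $v$ a \emph{regular solution} if $v\in C^\infty([0,\tau];H^1_\loc\Ipl)$ and $\partial_tv+\elle[v]=0$ weakly. If $v$ is a regular solution, so is $\partial_tv$.

\begin{lem} \label{energy}
Let $J\subset\Ipl$ be a compact interval and let $j\geq0$. There is a constant $C$ such that all regular solutions satisfy
\[
\|\partial_t^jv(0,\cdot)\|_{H^1(J)}\leq C\|v\|_{L^2((0,\tau)\times\Ipl)}.
\]
\end{lem}

\begin{proof}
Let $Q_i=[0,\tau_i]\times J_i$ for $i=0,1$, where $0<\tau_1<\tau_0\leq\tau$, the intervals $J_i\subset\Ipl$ are compact, and $J_1$ is interior to $J_0$. Choose a real smooth $\zeta$ which equals $1$ on $Q_1$ and vanishes near the three sides of $Q_0$ other than $t=0$. Write $a=\varepsilon f$ and $\beta=\zeta-2a\zeta'$. Test the equation on $Q_0$ against $\zeta^2\overline v$ and against $\zeta^2\partial_t\overline v$. Taking real parts and integrating by parts in $t$ gives
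\begin{align*}
\frac12\int_{t=0}\zeta^2|v|^2+\iint a\zeta^2|v'|^2
&=-\iint\zeta\,\partial_t\zeta\,|v|^2+\re\iint\beta\zeta v'\,\overline v,\\
\frac12\int_{t=0}a\zeta^2|v'|^2+\iint\zeta^2|\partial_tv|^2
&=-\iint a\zeta\,\partial_t\zeta\,|v'|^2-\re\iint\beta\zeta v'\,\partial_t\overline v.
\end{align*}
On $Q_0$ the coefficient $a$ lies between two positive constants. Applying Young's inequality to the last term of each identity, we get
\begin{align*}
\|v(0,\cdot)\|_{L^2(J_1)}+\|v'\|_{L^2(Q_1)}&\leq C\|v\|_{L^2(Q_0)},\\
\|v'(0,\cdot)\|_{L^2(J_1)}+\|\partial_tv\|_{L^2(Q_1)}&\leq C\|v'\|_{L^2(Q_0)}.
\end{align*}
Now apply these two inequalities alternately to $v,\partial_tv,\ldots,\partial_t^jv$, along a finite decreasing chain of such rectangles, all containing $\{0\}\times J$.
\end{proof}

The hypotheses of the next theorem hold for every solution in the sense of \cite[Section~4]{BMR}. The conclusion reached there is $g\in C^{\lfloor k/2\rfloor}\Ipl$.

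\begin{thm} \label{regular}
Let $f\in C^k\Ipl$. Suppose that $u\in C([0,2\tau);L^2\Ito)$, that $u'$ is locally square integrable on $(0,2\tau)\times\Ipl$, and that $\partial_tu+\elle[u]=0$ weakly on this set. Then $g=u(0,\cdot)\in C^{k+1}\Ipl$.
\end{thm}

\begin{proof}
Take $\rho\in C_c^\infty(1,2)$ with integral $1$. For $0<\eta<\tau/2$, the functions
\[
v_\eta(t,x)=\int_1^2\rho(s)\,u(t+\eta s,x)\,ds
\]
are regular solutions. They converge to $u$ in $C([0,\tau];L^2\Ito)$ as $\eta\to0$. By Lemma~\ref{energy} applied to their differences, $\partial_t^jv_\eta(0,\cdot)$ has a limit $g_j$ in $H^1_\loc\Ipl$ for every $j$. Here $g_0=g$ and
\[
(\varepsilon fg_j'+g_j)'=-g_{j+1}.
\]
All the $g_j$ are continuous on $\Ipl$. If they are all of class $C^q$ for some $q\leq k$, this identity shows that they are all of class $C^{q+1}$. Induction on $q$ completes the proof.
\end{proof}

\section{Failure of the basis property} \label{sec5}

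We now combine Theorem~\ref{main} with Lemma~\ref{energy}. As in \cite{BMR}, we rely on the known location of the spectrum: if $f$ is as in Section~\ref{sec1} and $\varepsilon<2/c$, all the eigenvalues of $\Lper$ are purely imaginary. This is \cite[Theorem~1(a)]{BLM2}, which builds on \cite{BLM} and is stated for $i\Lper$ with the normalisation $c=2/\pi$. We also need Weyl's inequality $\sum_n|\mu_n|\leq\sum_ns_n(A)$ for the eigenvalues $\mu_n$ of a compact operator $A$, counted with multiplicity \cite[Section~II.3]{GK}.

\begin{thm} \label{nobasis}
If $\varepsilon<2/c$, no sequence of eigenfunctions of $\Lper$ is a Schauder basis of $L^2\Ito$.
\end{thm}

\begin{proof}
Suppose that $\{\phi_n\}$ is such a basis, with $\|\phi_n\|=1$, $\Lper\phi_n=i\lambda_n\phi_n$ and $\lambda_n\in\mathbb{R}$. The partial sum projections of a basis are uniformly bounded, so the biorthogonal sequence $\{\phi_n^*\}$ is bounded.

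At most one $\lambda_n$ vanishes. For the others, $\phi_n$ is an eigenfunction of $PT|_{\{1\}^\perp}$ with eigenvalue $1/(i\lambda_n)$. By Weyl's inequality and Theorem~\ref{main},
\[
\sum_{\lambda_n\neq0}|\lambda_n|^{-1}\leq\sum_ns_n(T)<\infty.
\]
Let $J=[\pi/3,2\pi/3]$. Lemma~\ref{energy}, with $j=1$ and $v=e^{-i\lambda_nt}\phi_n$, shows that $|\lambda_n|\,\|\phi_n\|_{L^2(J)}$ is bounded in $n$. Hence $\sum_n\|\phi_n^*\|\,\|\phi_n\|_{L^2(J)}<\infty$. The restriction map
\[
g\longmapsto g|_J=\sum_n\langle g,\phi_n^*\rangle\,\phi_n|_J
\]
is then a norm convergent sum of operators of rank one, and so it is compact. This is impossible, because it maps $L^2\Ito$ onto $L^2(J)$.
\end{proof}

\end{document}
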